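\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hexp}{\widehat{\exp}}
\newcommand{\GVP}{\hat{G}_{\mathrm{VP}}}
\newcommand{\Gfin}{G_{\mathrm{fin}}}

\begin{document}

\title{Nonstandard hulls of locally uniform Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
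Goldbring showed that his topologically defined nonstandard hull of a Banach-Lie group is locally isomorphic to Pestov's Lie-theoretic hull. We extend this to every regular, locally exponential Lie group to which Goldbring's construction applies, that is, to every locally uniform one. The model space is an arbitrary locally convex space. Pestov's construction still yields a Lie group, and the identity component of Goldbring's hull is a neighborhood of its identity, whichever pseudometrics are used. The proof rests on a standard theorem: in such a group the multiplication is locally given by the Baker-Campbell-Hausdorff series, with linear bounds in every seminorm on one fixed neighborhood. We also define a canonical global hull, which equals Pestov's hull for connected Banach-Lie groups. Examples show that neither local uniformity nor the passage to the identity component can be omitted.
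\end{abstract}

\maketitle

\section{Introduction}

In \cite{pestov}, Pestov attaches to a Banach-Lie group $G$ with Lie algebra $\g$ a Banach-Lie group $\GVP$ whose Lie algebra is the nonstandard hull $\hg$. It is the group generated by the exponentials of the finite elements of $\g^*$, taken modulo infinitesimals. In \cite{gold}, Goldbring recovers a neighborhood of the identity of $\GVP$ from the topological group $G$ alone. His construction applies to any group that is \emph{locally uniform} in the sense of Enflo \cite{enflo}. It produces a local group $\hat W_S$ from a small neighborhood $W$ of the identity and a generating family $S$ of left-invariant pseudometrics. Theorem 8.3 of \cite{gold} concerns a Banach-Lie group, the exponential $W$ of a small ball, and a single metric $d$. It states that $\hat W_d$ is isomorphic to a neighborhood of the identity in $\GVP$, and that its Mal'cev hull is the universal covering group of $\GVP$.

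In this paper, we take this theorem beyond Banach spaces. Let $G$ be a regular, locally exponential Lie group modeled on any locally convex space, and assume that $G$ is locally uniform, as one must in order to form $\hat W_S$. Theorem \ref{main} shows that $\GVP$ is a locally exponential Lie group with Lie algebra $\hg$. It also shows that, for a suitable $W$ and for \emph{every} $S$, the identity component of $\hat W_S$ is a neighborhood of the identity in $\GVP$ whose Mal'cev hull is the universal covering group. In the Banach case $\hat W_S$ is connected, and we get Goldbring's theorem back.

The difficulty is that a smooth map between locally convex spaces is controlled in a given seminorm only on a neighborhood which depends on that seminorm. So it need not send finite points to finite points on any neighborhood. In the closest earlier work outside the Banach setting, Goldbring \cite{goldalg} deals with this by imposing stronger smoothness and finiteness conditions on the local multiplication. We show that local uniformity, a purely topological condition, forces all the estimates that are needed. Specifically, there is one continuous seminorm $\|\cdot\|$ on $\g$ such that each continuous seminorm $q$ has a continuous companion $q^+$ with
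\[
q([x_1,[x_2,\dots,[x_{n-1},x_n]\dots]])\le \max_i q^+(x_i)\qquad\text{whenever all }\|x_i\|\le1 .
\]
It follows that the multiplication of $G$, which was only assumed to be smooth, is locally the sum of the Baker-Campbell-Hausdorff (BCH) series. The proof uses two ideas from elsewhere. The first is to express $\log(\exp x\exp y)$ through conjugates of $x$ and $y$, as in Kashiwara-Vergne \cite{KV} and Thompson \cite{thompson}. The second is Kato's criterion for the analyticity of a semigroup \cite{kato}.

The global hulls of \cite{gold} depend on choices. We define a global hull $\hat G$ of a locally uniform group which involves no choices and is functorial for all continuous homomorphisms. For the Lie groups above, $\GVP$ is the path component of the identity in $\hat G$, and the topology of $\hat G$ determines that of $\GVP$. For a connected Banach-Lie group, $\hat G=\GVP$ as topological groups.

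The last section contains two counterexamples. In the first, $G$ is abelian and no $\hat W_S$ is locally connected, so the identity component is needed in our statement. In the second, $G$ is regular and its exponential map is a diffeomorphism, but $\hg$ is not the Lie algebra of any Lie group. Thus local uniformity cannot be dropped even from the half of the theorem that concerns only $\GVP$. We have not been able to decide whether regularity, which Banach-Lie groups have automatically, can be dropped.

We work in a sufficiently saturated nonstandard extension and largely keep the notation of \cite{gold}, whose statements we cite by their numbers in the arXiv version. For Lie groups modeled on locally convex spaces, our references are \cite{neeb} and \cite{GNbook}.

\section{Global nonstandard hulls}

Let $G$ be a Hausdorff topological group with identity $e$, and let $\mu\subseteq G^*$ be the monad of $e$. By \cite[Lemma 2.2]{gold}, $G$ is locally uniform exactly when some symmetric open neighborhood $U$ of $e$ satisfies
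\[
g\mu g^{-1}\subseteq\mu\quad\text{for all }g\in U^*.
\]
Such groups are called locally SIN in \cite{rosendal}. Until Section \ref{examples}, $G$ is locally uniform and $U$ is fixed.

Let $N$ be the normalizer of $\mu$ in $G^*$. It contains $G$ and $U^*$. Write $[g]$ for the class of $g\in N$ in $N/\mu$. Given $g\in N$ and a neighborhood $O$ of $e$, saturation yields a neighborhood $O_1$ with $gO_1^*g^{-1}\subseteq O^*$. Hence the images of the sets $O^*\cap N$ form a neighborhood base at $[e]$ for a Hausdorff group topology on $N/\mu$. (Restricting to elements that normalize the infinitesimals is also the idea behind Doucha's metric ultraproducts \cite{doucha}.)

Let $W\subseteq U$ be a symmetric open neighborhood of $e$. Let $S$ be a \emph{generating family}, that is, a family of left-invariant pseudometrics generating the left uniformity. Goldbring's local hull is
\[
\hat W_S=\{[g] \ : \ g\mu\subseteq W^*\text{ and }d(g,e)\text{ is finite for all }d\in S\}.
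\]
Its topology, defined by the standard parts of the members of $S$, is the one induced from $N/\mu$. A product is defined in $\hat W_S$ precisely when the product in $N/\mu$ lies in $\hat W_S$.

The following notion of finiteness is a variant of Henson's \cite{henson}.

\begin{df}
Put $\Gfin:=\bigcap_O\langle G\cup O^*\rangle$, where $O$ ranges over the neighborhoods of $e$ and $\langle\,\cdot\,\rangle$ denotes the subgroup generated by products of finite length. Then $\mu\subseteq\Gfin\subseteq N$. The \emph{global hull} of $G$ is the topological subgroup $\hat G:=\Gfin/\mu$ of $N/\mu$.
\end{df}

\begin{prop}\label{global}
The map $g\mapsto[g]$ embeds $G$ in $\hat G$ as a topological group. The assignment $G\mapsto\hat G$ is a functor on locally uniform groups and continuous homomorphisms. The set $\hat G\cap\hat W_S$ is a neighborhood of $[e]$ in $\hat G$ and does not depend on $S$.
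\end{prop}

\begin{proof}
The first claim holds because $O^*\cap G=O$. If $f:G\to H$ is a continuous homomorphism and $O$ is a neighborhood of the identity in $H$, then $f$ maps $f^{-1}(O)^*$ into $O^*$. So $f$ preserves infinitesimals, maps $\Gfin$ into $H_{\mathrm{fin}}$, and induces a continuous homomorphism $\hat G\to\hat H$.

For $d\in S$, the elements at finite $d$-distance from $e$ form a subgroup of $G^*$ which contains $G$ and some $O^*$, and hence contains $\Gfin$. Thus $\hat G\cap\hat W_S=\{[g]\in\hat G: g\mu\subseteq W^*\}$. This contains the image of $O^*\cap\Gfin$ whenever $O^2\subseteq W$.
\end{proof}

\section{Locally uniform Lie groups}

In this section and the next, $G$ is also a Lie group with locally convex Lie algebra $\g$, and we make two assumptions.
\begin{itemize}
\item $G$ is \emph{regular}: for each smooth $a:[0,1]\to\g$ there is a smooth curve $k$ in $G$ with $k(0)=e$ and $k^{-1}k'=a$, and $k(1)$ depends smoothly on $a\in C^\infty([0,1],\g)$.
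\item $G$ is \emph{locally exponential}: $\exp$ maps some open neighborhood $D$ of $0$ diffeomorphically onto an open set. We call the inverse $\log$.
\end{itemize}
The word \emph{seminorm} will mean a continuous seminorm on $\g$. We write $x*y=\log(\exp x\exp y)$ when this is defined.

We recall some basic facts from \cite[Section II.5]{neeb}. Regularity implies that $\g$ is Mackey complete. So smooth $\g$-valued functions on cubes can be integrated, and $\sum c_nx_n$ converges when $(x_n)$ is bounded and $\sum|c_n|<\infty$. If $a$ depends smoothly on parameters, then so does $k$. Put
\[
T_z=\Ad(\exp z),\qquad \kappa(z)=\int_0^1T_{-sz}\,ds,\qquad\theta(z)=\int_0^1(1-s)T_{-sz}\,ds,
\]
the integrals being taken pointwise. For a smooth curve $z$ in $\g$ we have $(\exp z)^{-1}(\exp z)'=\kappa(z)z'$. Hence $\kappa(z)$ is invertible for $z\in D$, and $(z,y)\mapsto\kappa(z)^{-1}y$ is smooth on $D\times\g$. Since $\frac{d}{ds}T_{-sz}y=-[z,T_{-sz}y]$, integration gives
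\begin{equation}\label{parts}
[z,\kappa(z)y]=y-T_{-z}y,\qquad [z,\theta(z)y]=y-\kappa(z)y .
\end{equation}

Local uniformity enters this section only through the next lemma.

\begin{lemma}
If $q$ is a seminorm, then so is $q^U(y):=\sup_{g\in U}q(\Ad(g)y)$.
\end{lemma}

\begin{proof}
By saturation, it is enough to show that $v=\Ad(g)y$ is infinitesimal when $g\in U^*$ and $y\in\g^*$ is infinitesimal. We have $\exp(tv)=g\exp(ty)g^{-1}\in\mu$ for all $t\in[0,1]^*$. Take a seminorm $r$ whose closed unit ball lies in $D$. If $r(v)>1$, then $v/r(v)$ is the logarithm of an element of $\mu$ and so is infinitesimal, which is absurd. Hence $v\in D^*$, and $v=\log\exp v$ is infinitesimal.
\end{proof}

We set $q^+:=(q^U)^U$, so that $q\le q^U\le q^+$.

\medskip
\noindent\textbf{Averages of conjugates}

\begin{lemma}\label{variation}
Let $z,w,a:[0,n]\to\g$ be piecewise smooth, with $z$ continuous, $z(0)=0$ and $z'=w+[z,a]$. Let $k$ be the continuous, piecewise smooth curve with $k(0)=e$ and $k^{-1}k'=a$. Then
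\[
z(n)=\int_0^n\Ad\bigl(k(n)^{-1}k(t)\bigr)w(t)\,dt .
\]
\end{lemma}

\begin{proof}
Integrate $(\Ad(k)z)'=\Ad(k)([a,z]+z')=\Ad(k)w$.
\end{proof}

\begin{lemma}\label{average}
There are an open neighborhood $\Omega$ of $0$ in $\g\times\g$ and a smooth map $m:[0,1]\times\Omega\to G$ such that, on $\Omega$,
\[
x*y=M(x,y)(x+y),\qquad\text{where } M(x,y):=\int_0^1\Ad(m(t,x,y))\,dt .
\]
Moreover, $m(t,x,-x)=\exp(tx)$ and $m(t,0,2x)=\exp(-(1+t)x)$.
\end{lemma}

\begin{proof}
Put $z(t)=(tx)*(ty)$. The logarithmic derivative of $\exp(tx)\exp(ty)$ gives $\kappa(z)z'=T_{-ty}(x+y)$. By \eqref{parts},
\[
z'=T_{-ty}(x+y)+[z,a],\qquad a:=\theta(z)z'.
\]
Apply Lemma \ref{variation} and set $m(t,x,y)=k(1)^{-1}k(t)\exp(-ty)$. At $(x,-x)$ we have $a=0$, and at $(0,2x)$ we have $a=x$. This gives the last two formulas.
\end{proof}

We now split $T_xy$ and $(1+T_x)^{-1}y$ into two parts. One part involves conjugating $y$ by elements whose size is comparable to that of $y$. The other is bounded in terms of $x$ alone, in every seminorm.

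\begin{lemma}\label{split}
For every seminorm $p_0$ there is a seminorm $p$ with the following property. If $p(x),p(y)\le1$, then $1+T_x$ is invertible and
\begin{align}
T_xy&=\int_{[0,1]}\Ad(k_1(s))y\,ds+\rho_1,\label{split1}\\
(1+T_x)^{-1}y&=\frac12\int_{[0,1]^3}T_{\tau(s)x}\Ad(k_2(s))y\,ds+\rho_2.\label{split2}
\end{align}
Here $\tau,k_1,k_2$ are smooth, $|\tau(s)|\le2$, $p_0(\log k_i(s))\le p(y)$, and $q(\rho_i)\le2q^U(x)$ for every seminorm $q$.
\end{lemma}

\begin{proof}
Throughout, $(x,y)$ lies in a neighborhood of $0$ which we shrink finitely many times. Put $b=(T_{-y}x)*(-x)$. Then $\exp y\exp b=\exp x\exp y\exp(-x)$, so $T_xy=y*b$. Two applications of Lemma \ref{average} give
\[
T_xy=M(y,b)y+M(y,b)M(T_{-y}x,-x)(T_{-y}x-x).
\]
This is \eqref{split1}, with $k_1(s)=m(s,y,b)$ and with the second summand as $\rho_1$.

Next, $2\kappa(-2x)=(1+T_x)\kappa(-x)$. So $1+T_x$ is invertible, and $h:=(1+T_x)^{-1}y$ is smooth in $(x,y)$. Put $u=h*T_xh$ and $v=h*x$. Since
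\[
(\exp h\exp x)^2=\exp h\,\exp(T_xh)\exp(2x),
\]
we have $2v=u*(2x)$. Also $h=v*(-x)$. With $M_1=M(v,-x)$, $M_2=M(u,2x)$ and $M_3=M(h,T_xh)$, Lemma \ref{average} gives
\[
h=M_1(v-x),\qquad 2v=M_2(u+2x),\qquad u=M_3y.
\]
Therefore $h=\frac12M_1M_2M_3y+\rho_2$, where $\rho_2=M_1M_2x-M_1x$. This is \eqref{split2}, with $\tau(s)=s_1-s_2-1$ and
\[
k_2(s)=\exp(-\tau(s)x)\,m(s_1,v,-x)\,m(s_2,u,2x)\,m(s_3,h,T_xh).
\]

Each $\rho_i$ is a difference of two averages, over cubes, of vectors $\Ad(g)x$. The elements $g$ are continuous in $(s,x,y)$ and equal $e$ when $x=y=0$. By compactness of the cubes, they all lie in $U$ for $(x,y)$ near $0$. This gives the bound on $\rho_i$ for all $q$ at once.

When $y=0$ we have $b=h=u=0$ and $v=x$, so $k_1(s)=k_2(s)=e$ by the last part of Lemma \ref{average}. Thus $f_i(s,x,y):=\log k_i(s)$ is smooth and vanishes for $y=0$. By continuity of its derivative in $y$, compactness of the cube and homogeneity, there is a seminorm $p$ such that $p_0(d_yf_i(s,x,y)w)\le p(w)$ for all $w$, whenever $p(x),p(y)\le1$. Integrating from $(x,0)$ to $(x,y)$ gives $p_0(f_i(s,x,y))\le p(y)$.
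\end{proof}

\begin{lemma}\label{products}
There are a seminorm $p_0$ and $\lambda\ge2$ such that the sets $B_j=\exp\{x:p_0(x)\le\lambda^{-j}\}$ satisfy $B_nB_{n-1}\cdots B_1\subseteq U$ for all $n$.
\end{lemma}

\begin{proof}
By regularity, there are $p_0$ and $l$ such that $k(1)\in U$ whenever $k(0)=e$ and $a=k^{-1}k'$ satisfies $p_0(a^{(i)}(t))\le1$ for all $t$ and all $i\le l$. Fix a smooth real function $\phi$ of integral $1$ with compact support in $(1,2)$. Put $\lambda=2^{l+1}\max_{i\le l}\sup|\phi^{(i)}|$. If $p_0(x_j)\le\lambda^{-j}$ for $j=1,\dots,n$, then
\[
a(t)=\sum_{j=1}^n2^j\phi(2^jt)x_j
\]
satisfies the above bounds, as the summands have disjoint supports. For this curve, $k(1)=\exp x_n\cdots\exp x_1$.
\end{proof}

\medskip
\noindent\textbf{Bounds on brackets}
\medskip

The next lemma is a form of Kato's criterion \cite{kato}. We include the proof because we need the constant to be independent of the space.

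\begin{lemma}\label{katolemma}
For each $L\ge1$ there is $C\ge1$ with the following property. Let $(T(t))$ be a strongly continuous one-parameter group on a real Banach space. Suppose that $\|T(t)h\|\le L\|h\|$ and $\|h\|\le L\|h+T(t)h\|$ for all $h$ and all $|t|\le1$. Then the generator $A$ is bounded, and $\|A\|\le C$.
\end{lemma}

\begin{proof}
Complexify with the norm $\|u+iv\|=\sup_\alpha\|u\cos\alpha+v\sin\alpha\|$, which preserves the hypotheses. Write $\zeta=\xi+i\eta$. Since $\|T(t)\|\le L^{1+|t|}$, the resolvent $R(\zeta)=(\zeta-A)^{-1}$ exists for $|\xi|>\log L$, with norm at most $L/(|\xi|-\log L)$.

For $|\eta|\ge\pi$, $t=\pi/|\eta|$ and $h$ in the domain of $A$, we have
\[
h+T(t)h=\int_0^te^{-i\eta s}T(s)(i\eta-A)h\,ds.
\]
Hence $\|(i\eta-A)h\|\ge2c|\eta|\|h\|$, where $c=1/(2\pi L^2)$. It follows that $\|(\zeta-A)h\|\ge c|\eta|\|h\|$ on the set where $|\eta|\ge\pi$ and $|\xi|\le c|\eta|$. Boundary points of the spectrum are approximate eigenvalues, so this set contains none. Both of its components meet the resolvent set, and therefore lie in it.

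Together, the two bounds give $K$ and $r$, depending only on $L$, such that $\|R(\zeta)\|\le K/|\zeta|$ for $|\zeta|\ge r$. So there is a Laurent expansion $R(\zeta)=\sum_{n\ge0}A_n\zeta^{-n-1}$ with $\|A_1\|\le Kr$. Comparing coefficients in $R(\zeta)(\zeta-A)h=h$ gives first $A_0=1$ and then $A=A_1$.
\end{proof}

Fix $p_0$ and $\lambda$ from Lemma \ref{products}, the corresponding $p$ from Lemma \ref{split}, and the constant $C$ from Lemma \ref{katolemma} for $L=7\lambda^3$.

\begin{prop}\label{sharp}
For every seminorm $q\ge p$ there is a seminorm $q^\#$ such that $q\le q^\#\le q^U$ and
\[
q^\#([x,y])\le Cq^+(x)\,q^\#(y)\qquad\text{for all }x,y\in\g.
\]
\end{prop}

\begin{proof}
For $j\ge0$, put $P_j=\bigcup_{n>j}B_n\cdots B_{j+1}$ and $q_j(y)=\sup_{g\in P_j}q(\Ad(g)y)$. We have $e\in P_j\subseteq U$ and $P_{j+1}B_{j+1}\subseteq P_j$. Hence $q\le q_j\le q^U$, and
\[
q_{j+1}(\Ad(k)y)\le q_j(y)\qquad\text{for }k\in B_{j+1}.
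\]
Define
\[
q^\#(y)=\inf\Bigl\{\sum_{j=0}^n\lambda^jq_j(y_j) \ : \ n\in\N,\ y=y_0+\dots+y_n\Bigr\}.
\]
This is a seminorm, and $q\le q^\#\le\lambda^jq_j$ for all $j$. In particular, $q^\#\le q^U$.

Fix $x$ with $q^+(x)\le1$, so that $p(x)\le1$. Suppose that $\lambda^{j+1}q_j(y)\le1$. Then $p(y)\le\lambda^{-j-1}$, so the elements $k_i(s)$ of Lemma \ref{split} lie in $B_{j+1}$. Consequently
\[
q^\#(\Ad(k_i(s))y)\le\lambda^{j+1}q_{j+1}(\Ad(k_i(s))y)\le1,
\]
while $q^\#(\rho_i)\le q^U(\rho_i)\le2q^+(x)\le2$. By \eqref{split1}, $q^\#(T_xy)\le3$. By homogeneity, $q^\#(T_xy)\le3\lambda^{j+1}q_j(y)$ for all $y$ and $j$. Summing over a decomposition of $y$, we get
\[
q^\#(T_xy)\le3\lambda\,q^\#(y).
\]
This holds for every $x$ with $q^+(x)\le1$, so $T_{\tau x}$ has $q^\#$-norm at most $9\lambda^2$ when $|\tau|\le2$. Now \eqref{split2} gives $q^\#((1+T_x)^{-1}y)\le\frac92\lambda^2+2\le7\lambda^2$ whenever $\lambda^{j+1}q_j(y)\le1$. Using homogeneity and summing as before,
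\[
q^\#((1+T_x)^{-1}y)\le7\lambda^3q^\#(y).
\]

Both estimates apply to $tx$ for $|t|\le1$. So $(T_{tx})_{t\in\R}$ induces a strongly continuous group on the completion of $\g/\ker q^\#$, and this group satisfies the hypotheses of Lemma \ref{katolemma}. Its generator sends the class of $y$ to the class of $[x,y]$. Hence $q^\#([x,y])\le Cq^\#(y)$, and homogeneity in $x$ finishes the proof.
\end{proof}

Call a seminorm $r$ \emph{submultiplicative} if $r([x,y])\le r(x)r(y)$. Write $[x_1,\dots,x_n]$ for $\ad x_1\cdots\ad x_{n-1}(x_n)$.

\begin{thm}\label{brackets}
Let $G$ be a regular, locally exponential, locally uniform Lie group.
\begin{enumerate}
\item Every seminorm on $\g$ is dominated by a submultiplicative one.
\item There is a seminorm $\|\cdot\|$ such that, for every seminorm $q$, every $n\ge1$ and all $x_1,\dots,x_n$ with $\|x_i\|\le1$,
\[
q([x_1,\dots,x_n])\le\max_iq^+(x_i).
\]
\end{enumerate}
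\end{thm}

\begin{proof}
(1) We may assume that $q\ge p$. Let $|x|$ be the operator norm of $\ad x$ with respect to $q^\#$. Then $|x|\le Cq^+(x)$, and $|[x,y]|\le2|x||y|$ by the Jacobi identity. So $2\max(q^\#(x),|x|)$ is a submultiplicative seminorm dominating $q$.

(2) Put $\|x\|=Cp^+(x)$. Given $R>\max_iq^+(x_i)$, we apply Proposition \ref{sharp} to the seminorm $r=\max(p,q/(CR))$. Since $r^+=\max(p^+,q^+/(CR))$, we have $r^+(x_i)\le1/C$. So each $\ad x_i$ is a contraction for $r^\#$, and
\[
\frac{q([x_1,\dots,x_n])}{CR}\le r^\#([x_1,\dots,x_n])\le r^\#(x_n)\le r^+(x_n)\le\frac1C.\qedhere
\]
\end{proof}

Part (2) survives enlarging $\|\cdot\|$. We may therefore assume that $\|\cdot\|$ is submultiplicative, that its closed unit ball lies in $D$, and that the exponential of this ball has closure contained in $U\cap\exp D$. The sets $\exp\{x:\|x\|\le c\}$ with $c\le1$ are then closed in $G$. If $\g$ is normable, we also require $\|\cdot\|$ to define its topology.

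For a submultiplicative $r$, let $\g_r$ be the Banach-Lie algebra obtained by completing $\g/\ker r$. By uniqueness for linear differential equations, $T_z$ induces $e^{\ad z}$ on $\g_r$. Let $H_n(x,y)$ be the term of degree $n$ of the BCH series.

\begin{cor}\label{bch}
If $\|x\|,\|y\|\le\frac1{10}$, then $x*y=\sum_{n\ge1}H_n(x,y)$ and $\|x*y\|\le3\max(\|x\|,\|y\|)$. Moreover, for every seminorm $q$,
\begin{equation}\label{Hn}
q(H_n(x,y))\le10\cdot2^{-n}\max(q^+(x),q^+(y)).
\end{equation}
\end{cor}

\begin{proof}
Dynkin's formula writes $H_n(x,y)$ as a linear combination of brackets $[x_1,\dots,x_n]$ with $x_i\in\{x,y\}$. The sums $c_n$ of the absolute values of the coefficients satisfy $\sum c_nt^n\le-\log(2-e^{2t})$ for $0\le t\le\frac15$. Hence $c_n\le5^n$, and $\sum c_nt^n\le3t$ for $0\le t\le\frac1{10}$. Theorem \ref{brackets}, applied to $10x$ and $10y$, now gives \eqref{Hn}.

For $t\in[0,1]$, the $l$th derivative of $H_n(x,ty)$ in $t$ obeys the same bound multiplied by $n^l$. So $z(t)=\sum_nH_n(x,ty)$ is a smooth curve in $\g$, with $\|z(t)\|\le3\max(\|x\|,\|y\|)$. We claim that $\kappa(z)z'=y$. It suffices to check this in $\g_r$ for each submultiplicative $r$. Replace $(x,y)$ by $(\sigma x,\sigma y)$. Both sides are then analytic in $\sigma\in(-2,2)$, and they agree for small $\sigma$ by the BCH theorem for Banach-Lie algebras. This proves the claim.

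Thus $\exp z(t)$ and $\exp x\exp(ty)$ have the same initial value and the same logarithmic derivative. So they are equal, and $z(1)=x*y$.
\end{proof}

Fix $0<\delta\le\frac1{100}$, and put
\[
V=\{x\in\g:\|x\|<\delta\},\qquad W=\exp V\subseteq U.
\]
Our last estimate concerns chains in $W$. Its point is that $r$ is chosen before the length of the chain is known. Iterating \eqref{Hn} would not give this.

\begin{lemma}\label{chains}
For every seminorm $q$ there are a seminorm $r$ and a function $F:\N\to\R$ with the following property. If $0=z_0,z_1,\dots,z_n\in V$ and $r((-z_{i-1})*z_i)\le1$ for $i=1,\dots,n$, then $q(z_n)\le F(n)$.
\end{lemma}

\begin{proof}
Let $r\ge q^+$ be submultiplicative, and put $x_i=(-z_{i-1})*z_i$. On $[i-1,i]$, set $x(t)=x_i$ and $z(t)=z_{i-1}*((t-i+1)x_i)$. Then $\|x\|\le3\delta$, $\|z\|\le9\delta$ and $\kappa(z)z'=x$. Put $\Delta=1-T_{-z}$. Since
\[
\exp z(t)=\exp x_1\cdots\exp x_{i-1}\exp((t-i+1)x_i),
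\]
the $r$-norm of the operator $\Delta$ is at most $1+e^n$. For an integer $l\ge1$, put
\[
w=\sum_{j=0}^{l-1}\frac{\Delta^jx}{j+1},\qquad a=\theta(z)z'-\sum_{j=1}^{l-1}\frac{\kappa(z)\Delta^{j-1}x}{j+1}.
\]
By \eqref{parts}, $z'=w+[z,a]$. Also $r(w)\le l(1+e^n)^l$.

We estimate $a$ in the Banach-Lie algebra $\g_{\|\cdot\|}$. There $\|\ad z\|<\frac1{10}$, so $\|\Delta\|\le\frac12$ and $\|\kappa(z)\|\le2$. The operators $\Delta$, $\kappa(z)$ and $\theta(z)$ are the values at $\zeta=\ad z$ of the functions $\Delta=1-e^{-\zeta}$, $\kappa=\Delta/\zeta$ and $\theta=(1-\kappa)/\zeta$. From $\zeta=-\log(1-\Delta)$ we obtain
\[
\frac1\kappa=\sum_{j\ge0}\frac{\Delta^j}{j+1},\qquad\frac\theta\kappa=\kappa\sum_{j\ge1}\frac{\Delta^{j-1}}{j+1}.
\]
So the image of $a$ is $\kappa(z)\sum_{j\ge l}\Delta^{j-1}x/(j+1)$, and $\|a\|\le2^{3-l}\|x\|\le2^{-l}$. Choose $l$, depending only on $n$, with $n2^{-l}\le\frac18$.

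Let $k(0)=e$ and $k^{-1}k'=a$. As long as $k=\exp v$ with $\|v\|<\frac12$, we have $\|v'\|=\|\kappa(v)^{-1}a\|\le2\|a\|$, and hence $\|v\|\le\frac14$. So $k$ never leaves the closed set $\exp\{v:\|v\|\le\frac14\}\subseteq U$. By Lemma \ref{variation},
\[
q(z_n)\le\int_0^nq^+(w(t))\,dt\le nl(1+e^n)^l.\qedhere
\]
\end{proof}

\section{Comparison with Pestov's hull}

Let $\g_f$ be the set of $x\in\g^*$ at which every standard seminorm is finite, and let $\mu_\g$ be the monad of $0$. The nonstandard hull $\hg=\g_f/\mu_\g$ is a complete locally convex Lie algebra; see \cite[Section 2]{goldalg}. Write $\hat x$ for the class of $x$. The topology of $\hg$ is given by the functions $\hat x\mapsto\st q(x)$, which we again call $q$. Put
\[
Z=\{\xi\in\hg:\|\xi\|<\delta\}.
\]

If $x\in\g_f$ and $O$ is a neighborhood of $e$, then $\exp(x/n)\in O^*$ for some standard $n$. Hence $\exp\g_f\subseteq\Gfin$. As $\mu=\exp\mu_\g$, we can make Pestov's definition
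\[
\GVP:=\langle\exp\g_f\rangle/\mu.
\]
This is a subgroup of $\hat G$, to which we have not yet assigned a topology.

\begin{lemma}\label{chart}
\
\begin{enumerate}
\item For $\xi,\eta\in\hg$ with $\|\xi\|,\|\eta\|<\frac1{10}$, the series $\xi*\eta:=\sum H_n(\xi,\eta)$ converges, and its sum is smooth in $(\xi,\eta)$. If $\xi=\hat x$ and $\eta=\hat y$, then $x*y$ is finite and its class is $\xi*\eta$.
\item The map $\hexp:\hg\to\hat G$, $\hat x\mapsto[\exp x]$, is well defined. Its restriction to $3Z$ is a homeomorphism onto its image.
\item For $z\in V^*$, we have $[\exp z]\in\hexp(Z)$ if and only if $z$ is finite and $(\exp z)\mu\subseteq W^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By transfer of \eqref{Hn}, for all standard $q$ and $l$,
\[
q\Bigl(x*y-\sum_{n\le l}H_n(x,y)\Bigr)\le10\cdot2^{-l}\max(q^+(x),q^+(y)).
\]
This proves everything except smoothness. The estimate in Theorem \ref{brackets}(2) passes to $\hg$. Consider an $l$th derivative of $H_n$ in which the components of the base point and of the directions all have $\|\cdot\|<\frac1{10}$. Its $q$-seminorm is at most $10\,n^l2^{-n}$ times the maximum of $q^+$ on these components. So the differentiated series converge, uniformly with respect to $q$ on sets where this maximum is bounded. Hence the sum is smooth.

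(2) Suppose that $\hat x=\hat y$. If $\|\hat x\|<\frac1{10}$, then $(-x)*y$ is infinitesimal by (1), so $[\exp x]=[\exp y]$. The general case follows on dividing by a standard integer and taking powers. For $\xi,\eta\in3Z$, put $\zeta=(-\xi)*\eta$, so that $\|\zeta\|\le9\delta$. By (1),
\[
\hexp(\xi)^{-1}\hexp(\eta)=\hexp(\zeta),\qquad\eta=\xi*\zeta.
\]
Since $\exp|D$ is a homeomorphism onto an open set, transfer shows that $\hexp(\zeta)=[e]$ if and only if $\zeta=0$, and that $\hexp(\zeta)\to[e]$ if and only if $\zeta\to0$. The continuity of $*$ now gives the claim.

(3) If $\hat x\in Z$, then each member of $(\exp x)\mu$ is $\exp(x*\epsilon)$ for some $\epsilon\in\mu_\g$. By (1), $x*\epsilon$ is infinitely close to $x$, so it lies in $V^*\cap\g_f$. This proves one implication. Conversely, suppose that $z\in V^*$ is finite and $\hat z\notin Z$. Then $z_1=\delta z/\|z\|$ is infinitely close to $z$. By (2), $\exp z_1\in(\exp z)\mu$, while $\exp z_1\notin W^*$.
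\end{proof}

We will use two known results.

\begin{fact}[{\cite[Theorem II.2.1]{neeb}; see also \cite[Section 5.3]{GNbook}}]\label{localdata}
Let $A$ be a symmetric subset of a group $H$, equipped with a manifold structure for which inversion is smooth. Suppose that $H$ is generated by a symmetric open neighborhood $A_0\subseteq A$ of the identity such that $A_0^2\subseteq A$ and multiplication $A_0\times A_0\to A$ is smooth. Then $H$ has a unique Lie group structure which agrees with that of $A$ near the identity.
\end{fact}

\begin{fact}[{van den Dries; \cite[Proposition 3.17]{gold}}]\label{malcev}
Let $H$ be a connected, locally simply connected topological group. Let $A$ be a simply connected open neighborhood of the identity, and let $A_0$ be a connected symmetric open neighborhood of the identity with $A_0^2\subseteq A$. Then the Mal'cev hull of the local group $H|A_0$ is the universal covering group of $H$.
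\end{fact}

\begin{thm}\label{main}
Let $G$ be a regular, locally exponential, locally uniform Lie group. Let $W$ and $Z$ be as above, and let $S$ be any generating family.
\begin{enumerate}
\item $\GVP$ has a unique Lie group structure for which $\hexp|3Z$ is a diffeomorphism onto an open set. Its Lie algebra is $\hg$ and its exponential map is $\hexp$.
\item The connected component of the identity in $\hat W_S$ is $\hexp(Z)$. As a topological local group it equals $\GVP|\hexp(Z)$, and its Mal'cev hull is the universal covering group of $\GVP$.
\item $\GVP$ is the path component of the identity in $\hat G$. A subset of $\GVP$ is open in the Lie group topology if and only if it is a union of path components of open subsets of $\hat G$.
\item If $G$ is a Banach-Lie group, then $\hat W_S=\hexp(Z)$ and $\GVP$ is an open topological subgroup of $\hat G$. If $G$ is also connected, then $\hat G=\GVP$. Conversely, if $G$ has a compatible left-invariant metric $d$ for which $\hexp(Z)$ is open in $\hat W_d$, then $G$ is a Banach-Lie group.
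\end{enumerate}
\end{thm}

\begin{proof}
(1) Transport the manifold structure of $3Z$ to $A=\hexp(3Z)$, and put $A_0=\hexp(Z)$. By Lemma \ref{chart} and the inclusion $Z*Z\subseteq3Z$, Fact \ref{localdata} applies. For $\xi\in3Z$, the map $\zeta\mapsto\xi*\zeta$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $\xi$, and $\hexp(\xi*\zeta)=\hexp(\xi)\hexp(\zeta)$. So $\hexp$ is a local diffeomorphism at every point of $3Z$, and it is injective there. The quadratic term of $\xi*\eta$ is $\frac12[\xi,\eta]$, so the Lie algebra is $\hg$. Finally, $t\mapsto\hexp(t\xi)$ is a smooth one-parameter group with derivative $\xi$ at $0$.

(2) The set $\hexp(Z)$ is connected. It lies in $\hat W_S$ by Lemma \ref{chart}(3) and the proof of Proposition \ref{global}.

Conversely, let $[\exp z]$, with $z\in V^*$, lie in the identity component of $\hat W_S$. Fix a standard seminorm $q$, and take $r$ and $F$ from Lemma \ref{chains}. Put $O=\exp\{x\in V:r(x)<1\}$. The classes contained in $O^*$ form a symmetric neighborhood of $[e]$ in $N/\mu$. By connectedness, there are a standard $n$ and elements $e=g_0,g_1,\dots,g_n=\exp z$ of $W^*$ with $g_{i-1}^{-1}g_i\in O^*$ for all $i$. The transfer of Lemma \ref{chains}, applied to $z_i=\log g_i$, gives $q(z)\le F(n)$. As $q$ was arbitrary, $z$ is finite. So $[\exp z]\in\hexp(Z)$ by Lemma \ref{chart}(3).

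The two topologies on $\hexp(Z)$ agree by (1) and Lemma \ref{chart}(2). The two partial multiplications agree because both are restrictions of that of $N/\mu$. The claim about the Mal'cev hull is Fact \ref{malcev}, applied to $A$ and $A_0$.

(3) The Lie group $\GVP$ is path connected, and its inclusion in $\hat G$ is continuous. By Proposition \ref{global}, there is an open neighborhood $\mathcal O$ of $[e]$ in $\hat G$ with $\mathcal O\subseteq\hat W_S$. By (2), a path in $\mathcal O$ through $[e]$ lies in $\hexp(Z)$ and is continuous for the Lie group topology. By subdividing and translating, we see that every path in $\hat G$ which meets $\GVP$ is a path in the Lie group $\GVP$. This proves the first statement.

Since $\GVP$ is locally path connected, the path components of open subsets of $\hat G$ that lie in $\GVP$ are open in $\GVP$. Conversely, any neighborhood of $[e]$ in $\GVP$ contains $\mathcal O_1\cap\hexp(Z)$ for some open neighborhood $\mathcal O_1\subseteq\mathcal O$ of $[e]$ in $\hat G$. It therefore contains the path component of $[e]$ in $\mathcal O_1$.

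(4) In the Banach case $V^*\subseteq\g_f$, so $\hat W_S=\hexp(Z)$ by Lemma \ref{chart}(3). By Proposition \ref{global}, this set is a neighborhood of $[e]$ in $\hat G$. So $\GVP$ is open in $\hat G$ and carries the induced topology. If $G$ is connected, then $W$ generates $G$, and $\Gfin\subseteq\langle W^*\rangle\subseteq\langle\exp\g_f\rangle$.

For the converse, note that $\hat W_d$ is a neighborhood of $[e]$ in $N/\mu$. So there is a neighborhood $O\subseteq W$ of $e$ such that $O^*$ is mapped into $\hexp(Z)$. By Lemma \ref{chart}(3), $(\log O)^*\subseteq\g_f$, that is, $\log O$ is bounded. Hence $\g$ is normable, and it is a Banach space because it is Mackey complete.
\end{proof}

\section{Some examples}\label{examples}

We begin with a group that is covered by Theorem \ref{main} and is neither abelian nor a Banach-Lie group.

\begin{ex}
Let $I$ be the intersection of the Schatten classes $\mathcal S_s$, $s>1$, on $\ell^2$, topologized by the norms $\|\cdot\|_s$. Then $\mathbb C1\oplus I$ is a non-normable, locally m-convex Fr\'echet algebra. It is a continuous inverse algebra, since $\|x^n\|_s\le\|x\|_{\mathrm{op}}^{n-1}\|x\|_s$. So its group of units is a regular, locally exponential Lie group; see \cite{GNunits}. This group is locally uniform because $\|gxg^{-1}\|_s\le\|g\|_{\mathrm{op}}\|g^{-1}\|_{\mathrm{op}}\|x\|_s$.
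\end{ex}

\begin{ex}[The identity component is needed]
Let $E=\ell^2(\N^2)\times\R^\N$, and let $e_{k,j}$ and $f_k$ be the unit vectors of the two factors. The subgroup $\Gamma$ generated by the vectors $(e_{k,j},jf_k)$ is discrete, since the first component of a nonzero element has norm at least $1$. So $G=E/\Gamma$ is an abelian Fr\'echet-Lie group, and it satisfies the hypotheses of Theorem \ref{main}.

Fix an infinite $\nu\in\N^*$. For standard $k$, the vector $z_k=(0,\nu f_k)$ is not finite, and yet $\exp z_k=\exp(-e_{k,\nu},0)\in\Gfin$. Each standard seminorm vanishes at $z_k$ for all large $k$. So the points $[\exp z_k]$ eventually lie in $\hat W_S$ and converge to $[e]$. By Lemma \ref{chart}(3), they eventually lie outside $\hexp(Z)$. Thus, for every $S$, the identity component of $\hat W_S$ is not a neighborhood of $[e]$, and $\hat W_S$ is not locally isomorphic to a Lie group. The same sequence shows that the Lie group topology of $\GVP$ can be strictly finer than the one induced from $\hat G$.
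\end{ex}

\begin{ex}[Local uniformity is needed]
Let $E$ be the Fr\'echet space of real sequences $v$ such that $\sup_j|v_j|e^{-\epsilon j}<\infty$ for all $\epsilon>0$. Given $\epsilon>0$, each point of $c_0$ has a neighborhood on which $|jx_j|\le K+\epsilon j$ for some constant $K$ and all $j$. Hence $(x,v)\mapsto(\phi(jx_j)v_j)_j$ is a smooth map $c_0\times E\to E$ whenever $\phi$ is smooth and $\phi^{(l)}(u)=O(e^{|u|})$ for each $l\ge0$.

Taking $\phi(u)=e^u$ gives a Fr\'echet-Lie group $G=E\rtimes c_0$, which is regular because both factors are. Its exponential map is $(v,x)\mapsto((\phi(jx_j)v_j)_j,x)$ with $\phi(u)=(e^u-1)/u$. This is a diffeomorphism, as $1/\phi$ also satisfies the growth condition.

Suppose that $\hg=\hat E\rtimes\hat c_0$ were the Lie algebra of a Lie group $H$. Let $\xi\in\hat c_0$ be the class of the indicator function of $\{0,\dots,\nu\}$, where $\nu$ is infinite. Take a smooth curve $g$ in $H$ with $g(0)=e$ and $g'(0)=\xi$. Put $\eta=g'g^{-1}$ and $u(t)=\Ad(g(t))(1,1,\dots)$, where $(1,1,\dots)\in E$. Then $u'=[\eta,u]\in\hat E$, so $u$ stays in $\hat E$. For standard $j$ we get $u_j'=j\eta_ju_j$, where $\eta_j$ is the $j$th coordinate of the $\hat c_0$-component of $\eta$. By continuity of $\eta$, there is $t>0$ such that $\eta_j\ge\frac12$ on $[0,t]$ for all standard $j$. Hence $u_j(t)\ge e^{jt/2}$. But the standard coordinates of an element of $\hat E$ are $O(e^{\epsilon j})$ for every $\epsilon>0$, a contradiction.
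\end{ex}

\begin{rmk}
Diffeomorphism groups are offered in \cite[Section 6]{gold} as locally uniform groups that are not locally exponential, and so may seem to be a case left out by Theorem \ref{main}. However, already $\operatorname{Diff}(S^1)$ fails to be locally uniform. Given a neighborhood $U$ of the identity, there is $k\ge1$ such that $f_n(t)=t+n^{-k-1}\sin nt$ lies in $U$ for large $n$. Let $R_n$ be the rotation by $\pi/n$, and put $g_n=f_nR_nf_n^{-1}$. Then
\[
(g_n-\mathrm{id})\circ f_n(t)=\pi/n-2n^{-k-1}\sin nt,
\]
which does not tend to $0$ in $C^{k+1}$. As $(f_n)$ is bounded in $C^{k+1}$, it follows that $g_n\not\to\mathrm{id}$, although $R_n\to\mathrm{id}$.
\end{rmk}

Our proof uses regularity in Lemmas \ref{variation} and \ref{products}, and regularity does not follow from completeness of the model space \cite{HS}.

\begin{question}
Do Theorem \ref{brackets} and Theorem \ref{main} hold for all locally exponential, locally uniform Lie groups with complete model space?
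\end{question}

\end{document}
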